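\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[bookmarks=false,hidelinks]{hyperref}

\title{Optimal Stability for Eventown via Spread Subfamilies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is an eventown if all its members and all their
pairwise intersections have even size. Such a family has at most
$N=2^{\lfloor n/2\rfloor}$ members. The stability problem asks how large an
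eventown must be contained in a family $\F$ of even sets with few odd
intersections. Han, Zhang and Zhao treated families of size $N$ with fewer
than $N/2$ odd pairs and asked about a wider range. We solve the problem for
every fixed density of odd pairs. If $r\ge2$ and this density is at most
$p<1/(2r)$, then $\F$ contains an eventown of size
\[
 \Omega_p\bigl(|\F|\,(|\F|/N)^{1/(r-1)}\bigr).
\]
For $p\ge1/(2r+2)$ and $N^{2/(r+1)}\le|\F|\le N$ this is best possible up to
the constant, and we find the correct exponent for all other sizes. In
particular, $(1/8-\varepsilon)N^2$ odd pairs still force a family of size
$N$ to contain an eventown of linear size, whereas $N^2/8$ odd pairs force
only one of size $N^{1/2+o(1)}$. We also prove an optimal removal lemma for
families of any size, and describe the families above the extremal size
that nearly attain the Fourier bound on the number of odd pairs.
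\end{abstract}

\section{Introduction}

Call $\F\subseteq2^{[n]}$ an \emph{eventown} if $|A\cap B|$ is even for all
$A,B\in\F$, including $A=B$. Throughout, we write
\[
 k=\lfloor n/2\rfloor,\qquad N=2^k,
\]
and logarithms are to base $2$. By the theorem of Berlekamp \cite{Ber} and
Graver \cite{Gra}, the largest eventowns have exactly $N$ members.

Two questions usually follow an extremal theorem. \emph{Supersaturation}
asks how many violations occur in a larger family. \emph{Stability} asks
whether a large family with few violations must resemble a family with none.
For a nonempty family $\F$ of even-sized sets, let $e(\F)$ count the
unordered pairs of members with odd intersection, let
\[
 \pi(\F)=\frac{2e(\F)}{|\F|^2}
\]
be the density of such pairs, and let $\alpha(\F)$ be the largest size of an
eventown contained in $\F$.

The study of supersaturation for eventown was begun by O'Neill \cite{ONeill},
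who conjectured that $N+s$ even sets span at least $sN/2$ odd pairs for a
wide range of $s$. Spectral and Fourier arguments of Antipov and Cherkashin
\cite{AC} and of Wei, Zhao, Zhang and Ge \cite{WZZG} give
\begin{equation}\label{eq:fourier-bound}
 e(\F)\ge\tfrac14|\F|(|\F|-N).
\end{equation}
Niu, Hang and Cao \cite{NHC} constructed families attaining O'Neill's bound,
and Han, Zhang and Zhao \cite{HZZ} proved that bound for $s\le N/26$.

Much less is known about stability. It is shown in \cite{HZZ} that a family
of size $N$ differs from an extremal eventown in at most $12\sqrt{e(\F)}$
members, provided that either $e(\F)<N/2$ or $\alpha(\F)\ge N/2$. The authors
point out that a full stability theorem needs a lower bound on $\alpha(\F)$
for much larger $e(\F)$. This is a question of Ramsey--Tur\'an type: it asks
for the function
\[
 \alpha(n,M,p)=\min\{\alpha(\F):\ |\F|=M,\ \pi(\F)\le p\},
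\]
where $\F$ ranges over families of even-sized subsets of $[n]$. Our main
result gives its order of magnitude.

\begin{theorem}\label{thm:main}
Let $r\ge2$ be an integer and let $\frac1{2r+2}\le p<\frac1{2r}$. There is
$c=c(p)>0$ such that every nonempty family $\F$ of even-sized subsets of
$[n]$ with $\pi(\F)\le p$ satisfies
\begin{equation}\label{eq:main}
 \alpha(\F)\ge c\,|\F|\left(\frac{|\F|}{N}\right)^{1/(r-1)}.
\end{equation}
Moreover, for $N^{2/(r+1)}\le M\le N$,
\[
 \alpha(n,M,p)=\Theta_p\bigl(M(M/N)^{1/(r-1)}\bigr).
\]
\end{theorem}

Thus a family of size $N$ with at most $(1/8-\varepsilon)N^2$ odd pairs
shares $\Omega_\varepsilon(N)$ members with an extremal eventown. The constant
$1/8$ cannot be improved: Lemma~\ref{lem:construction} gives a family of size
$N$ with $e(\F)\le N^2/8$ and $\alpha(\F)\le2\sqrt N$. This answers the
question from \cite{HZZ} with the largest possible edge range.

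For smaller families, and for densities between $1/4$ and $1/2$, we determine
the exponent.

\begin{theorem}\label{thm:exponent}
Fix an integer $r\ge1$, a density $\frac1{2r+2}\le p<\frac1{2r}$, and
$\sigma\in[0,1]$. Then
\[
 \lim_{n\to\infty}\frac{\log\alpha(n,\lfloor N^\sigma\rfloor,p)}{\log N}
 =\max\left\{0,\ \sigma-\frac1{r+1},\ \frac{r\sigma-1}{r-1}\right\},
\]
where the last term is omitted when $r=1$.
\end{theorem}

By \eqref{eq:fourier-bound}, no family of size $N^\sigma$ with $\sigma>1$ has
density at most $p<1/2$ once $n$ is large. So Theorem~\ref{thm:exponent}
covers all sizes and all fixed densities in $(0,1/2)$. The answer depends on
$p$ only through $r$, and it jumps at $1/4,1/6,1/8,\dots$. A Tur\'an-type
staircase also appears in the theorem of Alon and Frankl \cite{AF} on
disjoint pairs; see \cite{HMST} for recent work on that problem.

When odd pairs are very rare, one can ask how few members need to be deleted.
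Write $\log_+x=\max\{0,\log x\}$.

\begin{theorem}\label{thm:removal}
Every nonempty family $\F$ of even-sized subsets of $[n]$ can be made an
eventown by deleting at most
\[
 4\sqrt{e(\F)\bigl(4+\log_+(N/|\F|)\bigr)}
\]
members.
\end{theorem}

No assumption on $|\F|$, $e(\F)$ or $\alpha(\F)$ is needed, and the logarithm
cannot be replaced by anything smaller. Finally, Theorem~\ref{thm:inverse}
describes the families of size $mN$ that nearly attain
\eqref{eq:fourier-bound}. For $m=1$ it improves the distance
$12\sqrt{e(\F)}$ above to $8e(\F)/N$, whenever $e(\F)\le10^{-6}N^2$.

We prove Theorem~\ref{thm:main} in $\mathbb F_2^n$. If the density is below
$1/(2r)$, then any $r$ subfamilies are simultaneously correlated with a
positive proportion of the members. This lets us choose $r+1$ pairwise
correlated subfamilies, each well spread in its affine span. The polynomial
Freiman--Ruzsa theorem \cite{GGMT} shows that these spans are nearly
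orthogonal, and a dimension count then produces a large eventown. Making the
subfamilies spread costs an exponential factor, so this gives only the
exponent. To remove that cost, we repeatedly discard the oldest subfamily and
choose a new one. Unless the desired eventown has already been found, the
logarithm of the cost contracts to a constant.

The passage from correlation to near-orthogonality is a form of
\emph{approximate duality}, introduced by Ben-Sasson and Ron-Zewi \cite{BZ}.
Our Lemma~\ref{lem:rank} uses the spectrum iteration of \cite{BZ} and of
Ben-Sasson, Lovett and Ron-Zewi \cite{BLZ}. Recent developments include a
rank-sensitive version \cite{Li} and polynomial bounds \cite{LEE}; we do not
use them. In general, approximate duality must lose a factor
$2^{\Omega(\sqrt n)}$ even for constant correlation \cite{BLZ}, so it does not
by itself give a bound that is sharp up to a constant.

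\paragraph{Organization.}
Section~\ref{sec:model} sets up the linear algebra and gives the
constructions. Section~\ref{sec:rank} contains the rank estimates for spread
subfamilies. Theorems~\ref{thm:main} and~\ref{thm:exponent} are proved in
Section~\ref{sec:main}. Section~\ref{sec:removal} treats removal and the
structure of near-extremal families.

\section{The vector-space model and constructions}\label{sec:model}

We regard sets as vectors in $\mathbb F_2^n$ with the usual form
$\langle x,y\rangle$, and write $\V$ for the subspace of even-sized sets. The
form is alternating on $\V$. A subspace is \emph{totally isotropic} if the
form vanishes on it, and a \emph{generator} is a totally isotropic subspace of
dimension $k$. Generators are exactly the extremal eventowns, and every
eventown lies in one (see \cite[Section 2]{HZZ}). A totally isotropic
subspace of a nondegenerate space has at most half its dimension.

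For a nonempty $A\subseteq\V$, put
\[
 U(A)=\Span(A+A),\qquad d(A)=\dim U(A),\qquad \delta(A)=d(A)-\log|A|.
\]
The set $A$ lies in a coset of $U(A)$, so $\delta(A)\ge0$. Let $\rk(A,B)$ be
the rank of the pairing $U(A)\times U(B)\to\mathbb F_2$. The next lemma is our
only source of large eventowns. A bar denotes the average over $i$.

\begin{lemma}[Dimension count]\label{lem:count}
Let $r\ge1$, and let $A_0,\dots,A_r$ be nonempty subsets of $\F\subseteq\V$
with $\rk(A_i,A_j)\le R$ for $i\ne j$. Then
\begin{equation}\label{eq:count-a}
 \log\alpha(\F)\ge\overline{\log|A_i|}-\frac n{2r+2}-rR-1.
\end{equation}
If $r\ge2$, then also
\begin{equation}\label{eq:count-b}
 \log\alpha(\F)\ge\overline{\log|A_i|}
 -\frac{n/2-\overline{d(A_i)}}{r-1}-2rR-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_i$ consist of the vectors of $U(A_i)$ that are orthogonal to every
$U(A_j)$ with $j\ne i$. It has codimension at most $rR$ in $U(A_i)$. Write
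$U_i=S_i\oplus Z_i$, where $Z_i$ is the radical, of dimension $w_i$, and
$S_i$ is nondegenerate, of dimension $2a_i$.

The spaces $S_i$ are mutually orthogonal, so their sum $S$ is direct and
nondegenerate. Each $Z_i$ is a totally isotropic subspace of the
nondegenerate space $S^\perp$. Hence $w_i\le n/2-\sum_ja_j$, and averaging
gives
\[
 (r+1)\overline a+\overline w\le n/2.
\]
Since $2\overline a+\overline w\ge\overline{d(A_i)}-rR$, we obtain
\begin{equation}\label{eq:a-bounds}
 \overline a\le\frac n{2r+2},\qquad
 (r-1)\overline a\le n/2-\overline{d(A_i)}+rR.
\end{equation}

The space $U_i$ has a totally isotropic subspace $W_i$ of codimension $a_i$.
Some coset $z+W_i$, with $z\in A_i$, therefore contains at least
$2^{-a_i-rR}|A_i|$ members of $A_i$. This coset is a union of at most two
cosets of $W_i\cap z^\perp$. Each of them is an eventown, because all its
elements are even and orthogonal to $W_i\cap z^\perp$. (These are the affine
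halves used for switching in \cite{HZZ}.) Thus
\[
 \log\alpha(\F)\ge\log|A_i|-a_i-rR-1.
\]
Average over $i$ and apply \eqref{eq:a-bounds}.
\end{proof}

The constructions are the cases in which this count is essentially tight.
For $1\le i<k$, let $x_i=\{2i-1,2i\}$ and $y_i=\{2i,2i+1,\dots,2k-1\}$, and
let $x_k=[2k]$. These vectors are even and linearly independent. We have
$\langle x_i,y_i\rangle=1$, and all other inner products among them vanish.

\begin{lemma}[Construction]\label{lem:construction}
Let $r\ge1$ and $a\ge0$ be integers with $(r+1)a+r\le k$. There is a family
$\F_a\subseteq\V$ with
\[
 \tfrac12N2^{-(r-1)a}<|\F_a|\le N2^{-(r-1)a},\qquad
 \pi(\F_a)\le\frac1{2r+2},\qquad
 \alpha(\F_a)\le2^{-a}|\F_a|.
\]
If $r=1$, then $|\F_a|=N$.
\end{lemma}

\begin{proof}
Put $b=(r+1)a$. Split the first $b$ pairs $x_i,y_i$ into $r+1$ groups of $a$
pairs, and let $S_0,\dots,S_r$ be their spans. The space
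$Z^*=\Span(x_{b+1},\dots,x_k)$ has dimension at least $r$. Choose a subspace
$Z\le Z^*$ of codimension $\lceil\log(r+1)\rceil$, and vectors
$z_0,\dots,z_r\in Z^*$ in distinct cosets of $Z$. Set
\[
 \F_a=\bigcup_{i=0}^r(S_i+Z+z_i).
\]
The $r+1$ parts are disjoint and have size $4^a|Z|$, which gives the claims
on $|\F_a|$. Different parts are orthogonal. Within a part, the inner product
depends only on the components in $S_i$. So a member has odd intersection with
at most half of its own part. An eventown inside a part has at most $2^a$
different components in $S_i$, and hence occupies at most a $2^{-a}$ fraction
of that part.
\end{proof}

For $r=1$ and $a=\lfloor(k-1)/2\rfloor$ this is the family of size $N$
mentioned after Theorem~\ref{thm:main}. Random subfamilies give the other
sizes.

\begin{proposition}\label{prop:upper}
Let $r\ge1$, $p\ge1/(2r+2)$ and $1\le M\le N$. Put
\[
 \psi=\max\bigl\{N^{-1/(r+1)},\,(M/N)^{1/(r-1)}\bigr\},
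\]
omitting the second term if $r=1$. Then $\alpha(n,M,p)\le24M\psi+n^2+n+2$.
\end{proposition}

\begin{proof}
If $k<r$, or if $r\ge2$ and $M>N/2$, then $\psi\ge1/2$ and any $M$ members of
a generator suffice. Otherwise, take the largest $a$ allowed in
Lemma~\ref{lem:construction} for which $|\F_a|\ge M$. If $a+1$ is not allowed,
then $a\ge k/(r+1)-2$. If it is allowed, then $r\ge2$ and
$\frac12N2^{-(r-1)(a+1)}<M$. In both cases $2^{-a}\le4\psi$.

Let $\F$ be a uniformly random $M$-element subset of $\F_a$. Then
$\E\,e(\F)\le M^2/(4r+4)$. An integer exceeding this bound is at least
$(M^2+1)/(4r+4)$. By Markov's inequality, $\pi(\F)\le1/(2r+2)$ therefore holds
with probability at least $1/(M^2+1)\ge2^{-n-1}$.

Let $t=\lceil6M2^{-a}+n^2+n+2\rceil$. A fixed generator contains at most a
$2^{-a}$ fraction of $\F_a$. It thus contains $t$ members of $\F$ with
probability at most $\binom Mt2^{-at}\le2^{-t}$. There are at most $2^{n^2}$
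generators, so $\alpha(\F)\ge t$ has probability at most $2^{-n-2}$. Hence
some $\F$ has $\pi(\F)\le p$ and $\alpha(\F)\le t-1$.
\end{proof}

\section{The spread--rank estimate}\label{sec:rank}

For a nonempty $A\subseteq\V$ and $0<\varepsilon\le1$, define
\[
 \widehat A(y)=\E_{x\in A}(-1)^{\langle x,y\rangle},\qquad
 \Spec_\varepsilon(A)=\{y\in\V:|\widehat A(y)|\ge\varepsilon\}.
\]
We need two bounds on $\rk(A,B)$ when $B\subseteq\Spec_\varepsilon(A)$. The
first is Chang's lemma \cite{Chang}; we include the entropy proof from
\cite{IMR}.

\begin{lemma}[Chang]\label{lem:chang}
If $\varnothing\ne B\subseteq\Spec_\varepsilon(A)$, then
$\rk(A,B)\le2\delta(A)/\varepsilon^2$.
\end{lemma}

\begin{proof}
Let $j=\rk(A,B)$. As $U(B)\subseteq\Span(B)$, some $j$ members of $B$ induce
independent functionals on $U(A)$. A uniform element of $A$ is determined by
its inner products with these members and $d(A)-j$ further bits. Each of the
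first $j$ bits has bias at least $\varepsilon$, and so has entropy at most
$1-\varepsilon^2/2$. Hence $\log|A|\le d(A)-j\varepsilon^2/2$.
\end{proof}

The second bound does not involve $\delta(A)$, but it requires both sets to be
spread. Let $0<\lambda\le1/2$. Call $A$ \emph{$\lambda$-spread} if, for every
subspace of $U(A)$ of codimension $j$, each of its cosets contains at most
$2^{-\lambda j}|A|$ members of $A$. Related notions are standard in
density-increment arguments; see for example \cite{KM}.

\begin{lemma}[Spread subfamilies]\label{lem:spread}
Every nonempty $B\subseteq\V$ contains a nonempty $\lambda$-spread set $A$
with
\[
 \log(|B|/|A|)\le\min\{\lambda n,\ 2\lambda\delta(B)\}.
\]
\end{lemma}

\begin{proof}
Choose a nonempty $A\subseteq B$ maximizing $\log|A|-\lambda d(A)$. Comparing
$A$ with its subsets shows that it is $\lambda$-spread. Comparing it with $B$
shows that $u=\log(|B|/|A|)$ satisfies $u\le\lambda(d(B)-d(A))$. This is at
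most $\lambda n$. Since $d(A)\ge\log|A|$, it is also at most
$\lambda(\delta(B)+u)$, and so $u\le2\lambda\delta(B)$.
\end{proof}

We use two published results. Let $L\ge2$.
\begin{itemize}
\item The Balog--Szemer\'edi--Gowers theorem \cite{BS,Gow}: if $\Gamma$ is a
nonempty finite subset of an abelian group, $|\Gamma'|\le L|\Gamma|$, and at
least $|\Gamma|^2/L$ ordered pairs from $\Gamma$ have their sum in $\Gamma'$,
then some $X\subseteq\Gamma$ has $|X|\ge L^{-O(1)}|\Gamma|$ and
$|X+X|\le L^{O(1)}|X|$.
\item The polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao
\cite{GGMT}: if $X\subseteq\mathbb F_2^d$ and $|X+X|\le K|X|$, then $X$ is
covered by at most $2K^{12}$ cosets of a subspace $H$ with $|H|\le|X|$.
\end{itemize}
Together they give an absolute constant $C_0$ with the following property.
If $\Gamma,\Gamma'\subseteq\mathbb F_2^d$ satisfy the hypotheses of the first
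statement, then there are a subspace $H$ and a vector $a$ with
\begin{equation}\label{eq:pfr}
 |H|\le|\Gamma|,\qquad|\Gamma\cap(a+H)|\ge L^{-C_0}|\Gamma|.
\end{equation}

\begin{lemma}[Spread--rank estimate]\label{lem:rank}
For every $\lambda$ and $\varepsilon$ there is $R=R(\lambda,\varepsilon)$,
independent of $n$, such that any two nonempty $\lambda$-spread sets
$A,B\subseteq\V$ with $B\subseteq\Spec_\varepsilon(A)$ satisfy
$\rk(A,B)\le R$.
\end{lemma}

\begin{proof}
We start with a standard observation. Let
$\varnothing\ne Y\subseteq\Spec_\eta(A)$, and let $c_y$ be the sign of
$\widehat A(y)$. By the Cauchy--Schwarz inequality,
\[
 \eta^2\le\Bigl(\E_{x\in A}\E_{y\in Y}c_y(-1)^{\langle x,y\rangle}\Bigr)^2
 \le\E_{y,y'\in Y}|\widehat A(y+y')|.
\]
Consequently,
\begin{equation}\label{eq:sums}
 \Pr_{y,y'\in Y}\bigl[y+y'\in\Spec_{\eta^2/2}(A)\bigr]\ge\eta^2/2.
\end{equation}

Put $\rho=\rk(A,B)$ and $Q=U(B)/(U(B)\cap U(A)^\perp)$. This space has
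dimension $\rho$ and embeds in the dual of $U(A)$. A vector of $U(A)^\perp$
has constant inner product with $A$, so $|\widehat A|$ is well defined on $Q$.
Set $\varepsilon_0=\varepsilon$ and $\varepsilon_{t+1}=\varepsilon_t^2/2$, and
let
\[
 \Gamma_t=\{y\in Q:|\widehat A(y)|\ge\varepsilon_t\}.
\]
By \eqref{eq:sums} with $Y=B$, there is $y'\in B$ such that $y+y'$ maps into
$\Gamma_1$ for at least $\varepsilon_1|B|$ members $y\in B$. Since $B$ is
spread, each element of $Q$ arises from at most $2^{-\lambda\rho}|B|$ of them.
Thus
\begin{equation}\label{eq:gamma-large}
 |\Gamma_1|\ge\varepsilon_12^{\lambda\rho}.
\end{equation}

Let $T=\lceil(4C_0+4)/\lambda^2\rceil$ and $L=2^{\rho/T}/\varepsilon_{T+1}$.
The sets $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ are nonempty and lie in
$Q$, so $|\Gamma_{t+1}|\le2^{\rho/T}|\Gamma_t|$ for some $1\le t\le T$. By
\eqref{eq:sums}, applied to representatives of $\Gamma_t$, at least
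$\varepsilon_{t+1}|\Gamma_t|^2$ ordered pairs from $\Gamma_t$ have their sum
in $\Gamma_{t+1}$. So \eqref{eq:pfr} holds for $\Gamma=\Gamma_t$, with some
$H\le Q$ and $a\in Q$. With \eqref{eq:gamma-large}, this gives
\[
 |H|\ge L^{-C_0-1}2^{\lambda\rho}
 \qquad\text{and}\qquad
 \E_{y\in a+H}\widehat A(y)^2\ge\varepsilon_t^2L^{-C_0}\ge L^{-C_0-1}.
\]
On the other hand, the vectors of $U(A)$ annihilated by $H$ form a subspace
$U'$ of codimension $\dim H$. Since $A$ is spread,
\[
 \E_{y\in a+H}\widehat A(y)^2
 =\E_{x,x'\in A}\E_{y\in a+H}(-1)^{\langle x+x',y\rangle}
 \le\Pr_{x,x'\in A}[x+x'\in U']\le|H|^{-\lambda}.
\]
These three inequalities imply $2^{\lambda^2\rho}\le L^{2C_0+2}$. By the
choice of $T$,
\[
 \lambda^2\rho\le\tfrac12\lambda^2\rho+(2C_0+2)\log(1/\varepsilon_{T+1}),
\]
which bounds $\rho$ in terms of $\lambda$ and $\varepsilon$.
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:main}

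Throughout this section, $r\ge1$ and $\frac1{2r+2}\le p<\frac1{2r}$ are
fixed, and $\F\subseteq\V$ is nonempty with $\pi(\F)\le p$. Put
\[
 \varepsilon=\tfrac13\bigl(\tfrac1r-2p\bigr),\qquad\ell=\log(1/\varepsilon).
\]
The density hypothesis is used only in the following lemma.

\begin{lemma}[Common correlation]\label{lem:common}
There is $\G\subseteq\F$ with $|\G|\ge\sqrt\varepsilon\,|\F|$ such that, for
any $r$ or fewer nonempty sets $A_i\subseteq\G$,
\[
 \Bigl|\G\cap\bigcap_i\Spec_\varepsilon(A_i)\Bigr|\ge\varepsilon|\G|.
\]
\end{lemma}

\begin{proof}
Let $\theta=1-1/r+2\varepsilon$, so that $0<\theta<1$. Choose
$\G\subseteq\F$ maximizing
\[
 \Phi(\G)=\sum_{x,y\in\G}(-1)^{\langle x,y\rangle}-\theta|\G|^2.
\]
Since $\Phi(\F)\ge(1-2p-\theta)|\F|^2=\varepsilon|\F|^2$, we have
$|\G|^2\ge\varepsilon|\F|^2$. For $x\in\G$, let
$s(x)=\sum_{y\in\G}(-1)^{\langle x,y\rangle}$. Deleting $x$ does not increase
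$\Phi$, so $2s(x)-1\ge\theta(2|\G|-1)$. Hence $s(x)\ge\theta|\G|$.

Averaging over $x$ in a nonempty $A\subseteq\G$ gives
$\E_{y\in\G}\widehat A(y)\ge\theta$. So $\Spec_\varepsilon(A)$ contains at
least a fraction $\theta-\varepsilon=1-1/r+\varepsilon$ of $\G$. A union bound
completes the proof.
\end{proof}

Fix such a $\G$. For nonempty $A\subseteq\G$, call
$\kappa(A)=\log(|\G|/|A|)$ the \emph{cost} of $A$. Given $0<\lambda\le1/2$,
define an infinite sequence of pairs $A_j\subseteq B_j\subseteq\G$ as follows.
Let $B_1=\G$, and for $j\ge2$ let
\[
 B_j=\G\cap\bigcap_{\max\{1,j-r\}\le i<j}\Spec_\varepsilon(A_i).
\]
Let $A_j$ be the $\lambda$-spread subset of $B_j$ supplied by
Lemma~\ref{lem:spread}. The sets are allowed to overlap or repeat. By
Lemmas~\ref{lem:common} and~\ref{lem:spread},
\begin{equation}\label{eq:cost}
 \kappa(B_j)\le\ell,\qquad
 \kappa(A_j)\le\ell+\min\{\lambda n,\ 2\lambda\delta(B_j)\}.
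\end{equation}
By Lemma~\ref{lem:rank}, with $R=R(\lambda,\varepsilon)$,
\begin{equation}\label{eq:window}
 \rk(A_i,A_j)\le R\qquad\text{whenever }0<|i-j|\le r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\ge2$. Put $g=\log|\G|$ and
\[
 \Delta=g-\frac{n/2-g}{r-1}-\log\alpha(\F).
\]
Since $|\G|\ge\sqrt\varepsilon|\F|$ and $2^{n/2}\le2N$, inequality
\eqref{eq:main} follows once $\Delta$ is bounded above in terms of $p$. We may
assume that $\Delta\ge0$.

Consider any nonempty sets $X_0,\dots,X_r\subseteq\G$ with pairwise ranks at
most $R'$. We have $\log|X_i|=g-\kappa(X_i)$ and
$d(X_i)=g-\kappa(X_i)+\delta(X_i)$. Substituting into \eqref{eq:count-b} gives
\[
 \Delta+\frac{\overline{\delta(X_i)}}{r-1}
 \le\frac r{r-1}\,\overline{\kappa(X_i)}+2rR'+1.
\]
Both $\Delta$ and all the $\delta(X_i)$ are nonnegative. With $C_1=2r^3$, it
follows that
\begin{equation}\label{eq:key}
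 \max\{\Delta,\delta(X_0),\dots,\delta(X_r)\}
 \le C_1\bigl(\max_i\kappa(X_i)+R'+1\bigr).
\end{equation}
This bounds $\Delta$, and it also says that cheap, nearly orthogonal sets are
dense in their affine spans.

Now set
\[
 C_2=C_1\bigl(1+\ell+2C_1\varepsilon^{-2}\bigr),\qquad\lambda=\frac1{4C_2},
\]
and form the sequence above with this $\lambda$. Note that $C_2$ does not
depend on $R$, and that $\lambda$ and $R$ depend only on $p$. For $j\ge r+2$,
let
\[
 K_j=\max\{\kappa(A_i):j-r-1\le i<j\}.
\]
By \eqref{eq:window}, we may apply \eqref{eq:key} to
$A_{j-r-1},\dots,A_{j-1}$ with $R'=R$. This yields
\begin{equation}\label{eq:first}
 \Delta\le C_1(K_j+R+1),\qquad
 \delta(A_i)\le C_1(K_j+R+1)\quad(j-r-1\le i<j).
\end{equation}

Next replace $A_{j-r-1}$ by the whole of $B_j$. For $j-r\le i<j$ we have
$B_j\subseteq\Spec_\varepsilon(A_i)$. Lemma~\ref{lem:chang} and
\eqref{eq:first} therefore give
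\[
 \rk(A_i,B_j)\le R':=2C_1\varepsilon^{-2}(K_j+R+1).
\]
Since $R'\ge R$, we may apply \eqref{eq:key} to $A_{j-r},\dots,A_{j-1},B_j$
with this $R'$. Using $\kappa(B_j)\le\ell$, we get
\[
 \delta(B_j)\le C_1(K_j+\ell+R'+1)\le C_2(K_j+R+1).
\]
By \eqref{eq:cost} and the choice of $\lambda$,
\begin{equation}\label{eq:contract}
 \kappa(A_j)\le\ell+\tfrac12(K_j+R+1)\qquad(j\ge r+2).
\end{equation}

All costs lie in $[0,n]$, so
$K=\limsup_j\kappa(A_j)=\limsup_jK_j$ is finite. Taking upper limits in
\eqref{eq:contract} gives $K\le2\ell+R+1$. Taking upper limits in
\eqref{eq:first} then gives
\[
 \Delta\le2C_1(\ell+R+1).
\]
This proves \eqref{eq:main}.

Finally, if $N^{2/(r+1)}\le M\le N$, then $\psi=(M/N)^{1/(r-1)}$ in
Proposition~\ref{prop:upper}, and $M\psi\ge N^{1/(r+1)}=\Omega_r(n^2)$. That
proposition gives the matching upper bound.
\end{proof}

The exponents in the remaining range need only the first $r+1$ terms of the
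sequence.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, the
first term in the maximum is trivial and the third follows from
Theorem~\ref{thm:main}. For the second, fix any $0<\lambda\le1/2$ and apply
\eqref{eq:count-a} to $A_1,\dots,A_{r+1}$. By \eqref{eq:cost} and
\eqref{eq:window},
\[
 \log\alpha(\F)\ge\log|\F|-\frac n{2r+2}-\lambda n-O_{p,\lambda}(1).
\]
Divide by $\log N$, let $n\to\infty$, and then let $\lambda\to0$.
\end{proof}

\section{Removal and the structure of near-extremal families}\label{sec:removal}

The arguments in this section are elementary and do not use
Section~\ref{sec:rank}. Let $E\le\mathbb F_2^n$ be a nondegenerate subspace.
For real functions on $E$, define
\[
 Tf(y)=|E|^{-1/2}\sum_{x\in E}f(x)(-1)^{\langle x,y\rangle}.
\]
This is a self-adjoint isometry with $T^2=I$, for the norm
$\|f\|^2=\sum_xf(x)^2$ and its inner product $(\cdot,\cdot)$. For
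$\F\subseteq E\cap\V$,
\begin{equation}\label{eq:parseval}
 \|1_\F-T1_\F\|^2=2|\F|-2|E|^{-1/2}\bigl(|\F|^2-4e(\F)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Join two members of $\F$ when their intersection is odd. Let $e=e(\F)$, which
we may assume is positive, and put
\[
 \tau=|\F|-\alpha(\F),\qquad j=\lfloor\tau^2/(16e)\rfloor.
\]
If $j\le1$, then $\tau^2<32e$ and we are done. Assume that $j\ge2$.

Call a vertex \emph{heavy} if its degree exceeds $4e/\tau$. Fewer than
$\tau/2$ vertices are heavy. We choose $j$ edges greedily, each avoiding the
heavy vertices and all neighbors of the endpoints already chosen. There are at
most $2j\cdot4e/\tau\le\tau/2$ such neighbors. So fewer than $\tau$ vertices
are excluded at any step, and by the definition of $\tau$ an edge remains.

The chosen edges form an induced matching. Their endpoints therefore span a
nondegenerate space $S$ of dimension $2j$. The family $\F'=\F\cap S^\perp$
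consists of the vertices adjacent to none of these endpoints, so
$|\F'|\ge|\F|-\tau/2\ge|\F|/2$. As $j\ge2$, we have
$4e(\F')\le\tau^2/8\le|\F'|^2/2$. The right side of \eqref{eq:parseval} is
nonnegative for $\F'$ and $E=S^\perp$, and so
\[
 \tfrac12|\F'|^2\le|\F'|^2-4e(\F')\le2^{n/2-j}|\F'|.
\]
Thus $|\F|\le2^{n/2-j+2}$, which gives $j\le\log(N/|\F|)+3$. The theorem
follows because $\tau^2<16e(j+1)$.
\end{proof}

To see that the bound is sharp up to a constant factor, let $1\le j<k$ and
$Z^*=\Span(x_{j+1},\dots,x_k)$. For any subspace $Z\le Z^*$ with
$2j|Z|\le|Z^*|$, take
\[
 \F=Z^*\cup\bigcup_{i=1}^j\bigl((x_i+Z)\cup(y_i+Z)\bigr).
\]
Then $j-1\le\log(N/|\F|)\le j$, and the odd pairs form $j$ disjoint copies of
$K_{|Z|,|Z|}$. Exactly $j|Z|=\sqrt{j\,e(\F)}$ deletions are needed.

We now turn to families above the extremal size. From here on, let
$E=\mathbb F_2^n$ if $n$ is even and $E=\V$ if $n$ is odd. Then $E$ is
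nondegenerate and $|E|=N^2$. Orthogonal complements are taken in $E$. For a
$k$-dimensional subspace $H$ we have $T1_H=1_{H^\perp}$. Generators and pairs
$\{H,H^\perp\}$ therefore give fixed points of $T$. Both occur in the theory
of tight sets in polar spaces \cite{DGHS}. We show that, for $m$ not too
large, they account for all families that nearly attain
\eqref{eq:fourier-bound}.

\begin{theorem}\label{thm:inverse}
Let $\F\subseteq\V$ have size $mN$, where $m\ge1$ is real, and write
\[
 e(\F)=\tfrac14|\F|(|\F|-N)+\varepsilon N^2.
\]
If $\varepsilon\le10^{-6}m^{-4}$, then there is a collection $\mathcal H$ of
$k$-dimensional subspaces of $\V$, closed under $H\mapsto H^\perp$, such that
\[
 2\varepsilon N\le\Bigl\|1_\F-\sum_{H\in\mathcal H}1_H\Bigr\|^2\le8\varepsilon N.
\]
In particular, $\F$ differs from $\bigcup_{H\in\mathcal H}H$ in at most
$8\varepsilon N$ members. If $m=1$, then $\mathcal H$ consists of one
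generator.
\end{theorem}

\begin{proof}
Let $f=1_\F$ and $g=Tf$. By \eqref{eq:parseval}, $\|f-g\|^2=8\varepsilon N$.
For $x\in E$, put $K_x=\F\cap(\F+x)$ and $h(x)=|K_x|/N$. Then $h=T(g^2)$, so
$h-f=T(g^2-g)$. Since $g^2-g=(g-f)(g+f-1)$ and $|g|\le m$, we obtain
\begin{equation}\label{eq:h}
 \|h-f\|^2\le\eta N,\qquad\text{where }\eta=32m^2\varepsilon.
\end{equation}
Let $\mathcal H$ be the collection of all $k$-dimensional subspaces $H\le E$
with $|H\setminus\F|\le N/20$. More than half of such a subspace lies in $\V$,
so all of it does.

We first show that $\mathcal H$ covers most of $\F$. Suppose that $y,z\in K_x$
and $w=y+z\notin\F$. Then $y$ and $y+x$ lie in $K_w$, and $(w,y,y+x)$
determines $(x,y,z)$. The number of such triples is thus at most
$\sum_{w\notin\F}|K_w|^2\le\eta N^3$. If $y+z\notin K_x$, then $y+z$ or
$(y+x)+z$ lies outside $\F$, and $K_x+x=K_x$. Hence
\[
 \sum_x\bigl|\{(y,z)\in K_x^2:y+z\notin K_x\}\bigr|\le2\eta N^3.
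\]
Call $x\in\F$ \emph{good} if $|h(x)-1|\le1/40$ and at most a $1/1600$ fraction
of the pairs in $K_x^2$ have their sum outside $K_x$. By \eqref{eq:h} and the
last display, at most $(1600+6400)\eta N$ members of $\F$ are not good.

Let $x$ be good and write $K=K_x$. The following argument, that $K$ is close
to a subspace, is in the spirit of Fournier \cite{Fou}. The function
$D(w)=|K\setminus(K+w)|/|K|$ is subadditive, and its average over $K$ is at
most $1/1600$. Put
\[
 K'=\{w\in K:D(w)\le1/40\},\qquad H=\{w\in E:D(w)\le1/20\}.
\]
Then $|K'|\ge\frac{39}{40}|K|\ge\frac{19}{20}N$, and $H$ contains $K'$ and
$K'+K'$. If $w,w'\in H$, then $D(w+w')\le1/10$, so $K'$ meets $K'+w+w'$. Thus
$w+w'\in K'+K'\subseteq H$, and $H$ is a subspace. From
$\sum_w(1-D(w))=|K|$ we get $|H|\le\frac{20}{19}|K|<2N$. So $|H|=N$ and
$H\in\mathcal H$. Also $x\in H$, because $D(x)=0$. Every good member is
therefore covered by $\mathcal H$.

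Next we control the members of $\mathcal H$. If $w\in H\in\mathcal H$, then
$h(w)\ge0.9$. If $w$ lies in two distinct $H,H'\in\mathcal H$, then
$H\cup H'$ is invariant under adding $w$, has at least $3N/2$ elements, and
has at most $N/10$ elements outside $\F$. In that case $h(w)\ge1.3$. By
\eqref{eq:h},
\begin{equation}\label{eq:small}
 |H\setminus\F|\le2\eta N,\qquad|H\cap H'|\le12\eta N.
\end{equation}
Moreover,
\[
 |\F\cap H^\perp|=(g,1_H)\ge|\F\cap H|-\sqrt{8\varepsilon}\,N\ge\tfrac{19}{20}N,
\]
so $H^\perp\in\mathcal H$. If $\mathcal H$ had $\lceil2m\rceil\le3m$ distinct
members, then \eqref{eq:small} and inclusion--exclusion would give
$|\F|\ge(2m-60m^2\eta)N>mN$. Hence $|\mathcal H|\le2m$.

Finally, put $u=f-\sum_{H\in\mathcal H}1_H$. A point in the support of $u$ is
a member of $\F$ that is not good, or lies in some $H\setminus\F$, or lies in
some $H\cap H'$. The support therefore has size at most
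\[
 (8000+4m+24m^2)\eta N\le N/2.
\]
It follows that
$|(u,Tu)|\le N^{-1}\bigl(\sum_x|u(x)|\bigr)^2\le\frac12\|u\|^2$, and so
\[
 \|u\|^2\le\|u-Tu\|^2\le4\|u\|^2.
\]
Since $\mathcal H$ is closed under taking complements, $u-Tu=f-g$. This gives
both inequalities in the theorem. As $u$ is integer-valued, we also have
$\bigl|m-|\mathcal H|\bigr|N=|\sum_xu(x)|\le\|u\|^2<N$. For $m=1$, the
collection thus has a single member, which equals its own orthogonal
complement and is a generator.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:exponent} determine the exponent in the
eventown stability problem at every fixed density. They determine the order
of magnitude only when $p<1/4$ and $M\ge N^{2/(r+1)}$; elsewhere a factor
$N^{o(1)}$ remains. The constant $c(p)$ given by the proof is very small, and
it would be interesting to know whether, for fixed $r$, it can be taken
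polynomial in $1/(2r)-p$. We also do not know the right bound when $p$ tends
to zero with $n$ but is too large for Theorem~\ref{thm:removal} to be
informative.

\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and P.~Frankl, The maximum number of disjoint pairs in a
family of subsets, \emph{Graphs Combin.} 1 (1985), 13--21.

\bibitem{AC} M.~Antipov and D.~Cherkashin, Lov\'asz theta approach to eventown
problem, \emph{Linear Algebra Appl.} (2022).

\bibitem{BS} A.~Balog and E.~Szemer\'edi, A statistical theorem of set
addition, \emph{Combinatorica} 14 (1994), 263--268.

\bibitem{BLZ} E.~Ben-Sasson, S.~Lovett and N.~Ron-Zewi, An additive
combinatorics approach to the log-rank conjecture in communication complexity,
arXiv:1111.5884.

\bibitem{BZ} E.~Ben-Sasson and N.~Ron-Zewi, From affine to two-source
extractors via approximate duality, \emph{Proc. STOC} (2011).

\bibitem{Ber} E.~R.~Berlekamp, On subsets with intersections of even
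cardinality, \emph{Canad. Math. Bull.} 12 (1969), 471--474.

\bibitem{Chang} M.-C.~Chang, A polynomial bound in Freiman's theorem,
\emph{Duke Math. J.} 113 (2002), 399--419.

\bibitem{DGHS} J.~De Beule, P.~Govaerts, A.~Hallez and L.~Storme, Tight sets,
weighted $m$-covers, weighted $m$-ovoids, and minihypers, \emph{Des. Codes
Cryptogr.} 50 (2009), 187--201.

\bibitem{Fou} J.~J.~F.~Fournier, Sharpness in Young's inequality for
convolution, \emph{Pacific J. Math.} 72 (1977), 383--397.

\bibitem{Gow} W.~T.~Gowers, A new proof of Szemer\'edi's theorem for
arithmetic progressions of length four, \emph{Geom. Funct. Anal.} 8 (1998),
529--551.

\bibitem{GGMT} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, On a conjecture
of Marton, \emph{Ann. of Math.} 201 (2025); arXiv:2311.05762.

\bibitem{Gra} J.~E.~Graver, Boolean designs and self-dual matroids,
\emph{Linear Algebra Appl.} 10 (1975), 111--128.

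\bibitem{HZZ} Z.~Han, X.~Zhang and Y.~Zhao, Supersaturation for eventown via
generator switching, arXiv:2608.16321.

\bibitem{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon, Disjoint
pairs in set systems and combinatorics of low rank matrices, arXiv:2411.13510.

\bibitem{IMR} R.~Impagliazzo, C.~Moore and A.~Russell, An entropic proof of
Chang's inequality, \emph{SIAM J. Discrete Math.} 28 (2014), 173--176.

\bibitem{KM} Z.~Kelley and R.~Meka, Strong bounds for 3-progressions,
\emph{Proc. FOCS} (2023).

\bibitem{Li} X.~Li, Asymptotically optimal two source extractors for arbitrary
constant entropy rate, arXiv:2611.32086.

\bibitem{LEE} \emph{Low-error extractors}, preprint, arXiv:2612.49346.

\bibitem{NHC} X.~Niu, Y.~Hang and H.~Cao, Constructions for supersaturation of
eventown problems, arXiv:2607.20812.

\bibitem{ONeill} J.~O'Neill, A short note on supersaturation for oddtown and
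eventown, \emph{Discrete Appl. Math.} (2023).

\bibitem{WZZG} X.~Wei, Y.~Zhao, X.~Zhang and G.~Ge, On supersaturation for
oddtown and eventown, arXiv:2302.05586.

\end{thebibliography}

\end{document}
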